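\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title[A short proof for the confined Stark effect]{A short proof of the strong field asymptotics in the two-dimensional confined Stark effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three-term expansion, due to Cornean, Krej\v{c}i\v{r}\'{\i}k, Pedersen, Raymond and Stockmeyer, of the low-lying Dirichlet eigenvalues of a Stark Hamiltonian on a bounded planar domain. After one cut-off and one shear, the upper and the lower bound follow from the same inequality between quadratic forms. No decay estimates, tubular coordinates or quasimodes are needed, and the remainder is also controlled in terms of the index of the eigenvalue.
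\end{abstract}
\maketitle

\section{Introduction}

\subsection{Physical motivation}
An electric field shifts the energy levels of a charge carrier trapped in a semiconductor structure. This is the quantum confined Stark effect \cite{Miller}. For a wire with hard walls and cross section $\Omega\subset\R^2$, placed in a transverse field of strength $F$, the usual model is the Dirichlet realization in $L^2(\Omega)$ of
\[
H=-\frac{\hbar^2}{2m}\Delta+qFx\,,\qquad qF>0\,.
\]
A strong field presses the particle against the leftmost point of the wall, and the lowest levels are then governed by the shape of the wall at that point. The geometric setting is the one of \cite{CKPRS}.

\begin{assumption}\label{ass}
The set $\Omega\subset\R^2$ is a bounded connected open set, and the function $(x,y)\mapsto x$ attains its minimum $x_{\min}$ over $\overline\Omega$ at a single point $A_0$. Near $A_0$ the boundary is a smooth curve, whose curvature $\kappa_0$ at $A_0$ is positive (with the sign convention for which a disc has positive curvature).
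\end{assumption}

Cornean, Krej\v{c}i\v{r}\'{\i}k, Pedersen, Raymond and Stockmeyer \cite{CKPRS} showed that the lowest levels of $H$ are then asymptotically equidistant, with spacing $\hbar(qF\kappa_0/m)^{1/2}$. In \cite{PCKRS} they proposed this as a way of measuring curvature. Their proof uses three Agmon estimates (in $x$, and then in the normal and the tangential variable), two reductions to smaller domains, and tubular coordinates. It ends with a quasimode construction for the upper bound and a separate argument for the lower bound. The purpose of this note is to obtain the same result from a direct comparison of two quadratic forms.

\subsection{Main result}
With $h=\hbar/\sqrt{2mqF}$ we have $H=qF\mathscr{L}_h$, where
\[
\mathscr{L}_h=-h^2\Delta+x
\]
has form domain $H^1_0(\Omega)$. Let $\lambda_1(h)\le\lambda_2(h)\le\cdots$ be its eigenvalues, counted with multiplicity, and let $0>-z_1>-z_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$.

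\begin{theorem}\label{thm.main}
Under Assumption~\ref{ass}, there are $h_0,c_0,C_0>0$ such that, for $0<h<h_0$ and $1\le n\le c_0h^{-1/3}$,
\[
\Big|\lambda_n(h)-x_{\min}-z_1h^{\frac23}-h(2n-1)\sqrt{\frac{\kappa_0}{2}}\,\Big|\le C_0\,n\,h^{\frac43}\,.
\]
In particular, for each fixed $n$ the left-hand side is $\mathscr{O}(h^{4/3})$ as $h\to0$.
\end{theorem}

The last sentence is the main theorem of \cite{CKPRS}. The uniformity in $n$ requires no further work.

The idea is to subtract the Airy energy $z_1h^{2/3}$ \emph{before} making any approximation, and to work in a disc of radius comparable to $h^{1/3}$. Localizing to this disc costs $h^2/h^{2/3}=h^{4/3}$. In the disc, a shear turns the shifted form into one with separated variables, up to a \emph{relative} error of order $h^{1/3}$. The shifted eigenvalues are of order $h$, so this second step costs $h^{4/3}$ as well.

\begin{remark}
Several works have followed \cite{CKPRS}. Fahs \cite{Fahs} obtained complete expansions in every dimension, by means of quasimodes, model operators and localization estimates. H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond \cite{HKR} treated the potentials $e^{i\alpha}x$ by complex scaling. The approach closest to the present one is that of Read \cite{Read}, who counts the low-lying eigenvalues by Dirichlet--Neumann bracketing on a tubular box of length of order $h^{1/3-\eta}$, with $\eta>0$ small. His comparison of forms has an additive error $h^{1-4\eta}$, which is enough for counting but exceeds the level spacing.
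\end{remark}

\begin{remark}
The model operator used below is that of \cite{CKPRS}. Applying the IMS formula \cite[Theorem~3.2]{CFKS} on a shrinking ball is an idea from Simon's proof of the harmonic approximation \cite{Simon}, and the shear is the textbook way of flattening a graph. The contribution of this note is the relative bound of Proposition~\ref{prop.comp}, which lets these tools reach the remainder $h^{4/3}$. The method does not give the exponential decay of eigenfunctions proved in \cite{CKPRS}, nor the further terms found in \cite{Fahs}.
\end{remark}

Section~\ref{sec.loc} contains a localization statement that applies both to $\mathscr{L}_h$ and to the model. In Section~\ref{sec.shear} we compare the two forms near $A_0$. Theorem~\ref{thm.main} is deduced in Section~\ref{sec.proof}.

\section{Localization near the leftmost point}\label{sec.loc}

\subsection{The two quadratic forms}
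After a translation we may assume that $A_0=(0,0)$, so that $x_{\min}=0$. We take $h\le1$ and set
\[
\eps=h^{1/3}\,,\qquad k=\kappa_0/2\,,\qquad \Pi=(0,\infty)\times\R\,.
\]
We write $\|\cdot\|$ for the $L^2$ norm and $B_r$ for the closed disc of radius $r$ centered at the origin. Compactly supported functions are extended by zero. All constants depend only on $\Omega$.

Apart from the min-max principle, we use two classical facts.
\begin{enumerate}[\rm i.]
\item The Airy operator $\mathscr{A}_h=-h^2\partial_x^2+x$ in $L^2(0,\infty)$, with a Dirichlet condition at $0$, has compact resolvent and simple eigenvalues $z_j\eps^2$, $j\ge1$.
\item The harmonic oscillator $\mathscr{H}_h=-h^2\partial_y^2+ky^2$ in $L^2(\R)$ has compact resolvent and simple eigenvalues $(2\ell-1)h\sqrt k$, $\ell\ge1$.
\end{enumerate}
By translation, the first fact implies that
\begin{equation}\label{eq.airy}
\int_\R\big(|hf'|^2+(x-z_1\eps^2)|f|^2\big)\dd x\ \ge\ b\int_\R|f|^2\dd x
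\end{equation}
whenever $b\in\R$ and $f\in C^1_c(\R)$ vanishes on $(-\infty,b)$.

We consider two forms of the type
\[
\fp(\psi)=\int_D\big(|h\nabla\psi|^2+(V-z_1\eps^2)|\psi|^2\big)\dd x\dd y\,,\qquad\psi\in C^1_c(D)\,.
\]
The \emph{Stark form} $\fq$ corresponds to $D=\Omega$ and $V=x$. The \emph{model form} $\fm$ corresponds to $D=\Pi$ and $V=x+ky^2$. In the rest of this section, $\fp$ denotes either of them. As $C^1_c(D)$ is a form core for the Dirichlet realization, its $n$-th eigenvalue is
\begin{equation}\label{eq.minmax}
E_n(\fp)=\inf_{\substack{\mathscr{E}\subset C^1_c(D)\\ \dim\mathscr{E}=n}}\ \max_{\psi\in\mathscr{E}\setminus\{0\}}\frac{\fp(\psi)}{\|\psi\|^2}\,.
\end{equation}
Thus $E_n(\fq)=\lambda_n(h)-z_1\eps^2$. The operator associated with $\fm$ is $\mathscr{A}_h\otimes\mathbf 1+\mathbf 1\otimes\mathscr{H}_h-z_1\eps^2$, so the $E_n(\fm)$ are the numbers
\begin{equation}\label{eq.model}
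(z_j-z_1)\eps^2+(2\ell-1)h\sqrt k\,,\qquad j,\ell\ge1\,,
\end{equation}
arranged in nondecreasing order.

\subsection{Reduction to a small disc}
By Assumption~\ref{ass}, there are $\delta>0$ and a smooth function $g$ on $[-\delta,\delta]$, with $g(0)=g'(0)=0$ and $g''(0)=2k$, such that $\Omega$ coincides with $\{x>g(y)\}$ in the open disc $U=\{x^2+y^2<\delta^2\}$. Taylor's formula provides $K>0$ such that
\begin{equation}\label{eq.g}
|g'(y)|\le K|y|\,,\qquad |g(y)-ky^2|\le K|y|^3\qquad\text{for }|y|\le\delta\,.
\end{equation}

\begin{proposition}\label{prop.out}
There is $c>0$ such that $\fp(\psi)\ge c\eps^2\|\psi\|^2$ for all $h\in(0,1]$ and all $\psi\in C^1_c(D)$ that vanish on $B_\eps$.
\end{proposition}

\begin{proof}
For some $c>0$ we have $V\ge c\min(1,x^2+y^2)$ on $D$. For the model, $c=\min(1,k)$ will do. On $\Omega$, we have $x\ge x^2$ and $x\ge ky^2/2$ near the origin. Away from the origin $x$ has a positive lower bound, because $\overline\Omega$ is compact and $A_0$ is the only minimum.

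It follows that $\psi$ vanishes wherever $V<c\eps^2$. Since $V(x,y)=x+V(0,y)$, we may apply \eqref{eq.airy} to $\psi(\cdot,y)$ with $b=c\eps^2-V(0,y)$. Integrating over $y$ and adding $\|h\partial_y\psi\|^2\ge0$ gives the claim.
\end{proof}

\begin{proposition}\label{prop.loc}
Let $n\ge1$ and $\Lambda=E_n(\fp)+5\eps^4$, and suppose that $\Lambda\le c\eps^2$. Then there is an $n$-dimensional subspace of $C^1_c(D)$ whose elements $\varphi$ are supported in $B_{2\eps}$ and satisfy $\fp(\varphi)\le\Lambda\|\varphi\|^2$.
\end{proposition}

\begin{proof}
Choose a smooth real function $\theta$, equal to $0$ on $B_\eps$ and to $\pi/2$ outside $B_{2\eps}$, with $|\nabla\theta|\le2/\eps$. For $\psi\in C^1_c(D)$, put $\psi_1=\psi\cos\theta$ and $\psi_2=\psi\sin\theta$. The IMS formula amounts to the pointwise identities
\[
|\psi_1|^2+|\psi_2|^2=|\psi|^2\,,\qquad
|\nabla\psi_1|^2+|\nabla\psi_2|^2=|\nabla\psi|^2+|\nabla\theta|^2|\psi|^2\,.
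\]
We have $h^2|\nabla\theta|^2\le4\eps^4$, and $\fp(\psi_2)\ge\Lambda\|\psi_2\|^2$ by Proposition~\ref{prop.out}. Hence
\[
\fp(\psi_1)-\Lambda\|\psi_1\|^2\ \le\ \fp(\psi)-(\Lambda-4\eps^4)\|\psi\|^2\,.
\]
As $\Lambda-4\eps^4>E_n(\fp)$, formula \eqref{eq.minmax} provides an $n$-dimensional space $\mathscr{E}\subset C^1_c(D)$ such that the right-hand side is strictly negative for all $\psi\in\mathscr{E}\setminus\{0\}$. In particular $\psi_1\ne0$ for these $\psi$. So $\psi\mapsto\psi_1$ is injective on $\mathscr{E}$, and its image is the required space.
\end{proof}

\section{Sheared coordinates and comparison with the model}\label{sec.shear}

\subsection{Sheared coordinates}
The map $\Phi(t,y)=(t+g(y),y)$ is a diffeomorphism of $\R\times(-\delta,\delta)$ that fixes the origin and has Jacobian $1$. With $W=\Phi^{-1}(U)$, it sends $W\cap\Pi$ onto $U\cap\Omega$. Therefore
\begin{equation}\label{eq.bij}
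C^1_c(U\cap\Omega)\ni\psi\longmapsto u=\psi\circ\Phi\in C^1_c(W\cap\Pi)
\end{equation}
is a linear bijection with $\|u\|=\|\psi\|$. Moreover, $\psi$ is supported in the strip $\{|y|\le2\eps\}$ if and only if $u$ is.

\subsection{A relative bound}
The next inequality is the only approximation made in the proof, besides the cut-off above.

\begin{proposition}\label{prop.comp}
There is $C>0$ such that, for all $h\in(0,1]$ and all $\psi$, $u$ related by \eqref{eq.bij} and supported in $\{|y|\le2\eps\}$,
\[
(1-C\eps)\,\fm(u)\le\fq(\psi)\le(1+C\eps)\,\fm(u)\,.
\]
\end{proposition}

\begin{proof}
Let
\[
a(y)=\int_0^\infty\big(|h\partial_tu|^2+(t-z_1\eps^2)|u|^2\big)\dd t\,.
\]
By \eqref{eq.airy} with $b=0$ we have $a\ge0$. Thus each of the three terms in
\[
\fm(u)=\int_\R a(y)\dd y+\|h\partial_yu\|^2+k\|yu\|^2
\]
lies between $0$ and $\fm(u)$. Dropping the term $t|u|^2\ge0$ in $a$, and using $y^2\le4\eps^2$ on the support of $u$, we find
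\begin{equation}\label{eq.key}
\|y\,h\partial_tu\|^2\le\int_\R y^2a(y)\dd y+z_1\eps^2\|yu\|^2\le L^2\eps^2\,\fm(u)\,,
\end{equation}
where $L=(4+z_1/k)^{1/2}$.

Under the shear, $\partial_x$ becomes $\partial_t$, $\partial_y$ becomes $\partial_y-g'\partial_t$, and $x$ becomes $t+g$. Consequently,
\[
\fq(\psi)-\fm(u)=-2\operatorname{Re}\langle h\partial_yu,\,g'h\partial_tu\rangle+\|g'h\partial_tu\|^2+\int_\Pi(g-ky^2)|u|^2\dd t\dd y\,.
\]
By \eqref{eq.g}, \eqref{eq.key} and the Cauchy--Schwarz inequality, the absolute values of the three terms on the right are at most
\[
2KL\eps\,\fm(u)\,,\qquad K^2L^2\eps^2\,\fm(u)\,,\qquad 2K\eps\|yu\|^2\le\frac{2K}{k}\,\eps\,\fm(u)\,,
\]
respectively. Since $\eps\le1$, we can take $C=2KL+K^2L^2+2K/k$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

Fix $h_0\in(0,1)$ such that
\[
B_{2\eps}\subset U\cap W\,,\qquad C\eps\le1\,,\qquad 30\eps^2\le c\qquad\text{for }0<h<h_0\,.
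\]
The inclusion allows us to apply \eqref{eq.bij}, in either direction, to the functions given by Proposition~\ref{prop.loc}. Put $c_0=\min(c/4,\,z_2-z_1)/(2\sqrt k)$. For $0<h<h_0$ and $1\le n\le c_0/\eps$ we then have
\[
\nu:=(2n-1)h\sqrt k\le\min(c/4,\,z_2-z_1)\,\eps^2\,.
\]
All the numbers \eqref{eq.model} with $j\ge2$ therefore exceed $\nu$, so that $E_n(\fm)=\nu$. We also have
\begin{equation}\label{eq.small}
2\nu+15\eps^4\le c\eps^2\,.
\end{equation}

\subsection{Upper bound}
By \eqref{eq.small}, Proposition~\ref{prop.loc} applies to $\fm$. It gives an $n$-dimensional space of functions $u\in C^1_c(\Pi)$, supported in $B_{2\eps}$, with $\fm(u)\le(\nu+5\eps^4)\|u\|^2$. We use the functions $u\circ\Phi^{-1}$ as a trial space for $\fq$ in \eqref{eq.minmax}. By Proposition~\ref{prop.comp},
\begin{equation}\label{eq.upper}
E_n(\fq)\le(1+C\eps)(\nu+5\eps^4)\le\nu+C\eps\nu+10\eps^4\,.
\end{equation}

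\subsection{Lower bound}
We now exchange the roles of the two forms. By \eqref{eq.upper} and \eqref{eq.small}, we have $E_n(\fq)+5\eps^4\le2\nu+15\eps^4\le c\eps^2$, so Proposition~\ref{prop.loc} applies to $\fq$. When $\psi$ runs through the space it provides, $u=\psi\circ\Phi$ runs through an $n$-dimensional subspace of $C^1_c(\Pi)$, and Proposition~\ref{prop.comp} gives
\[
(1-C\eps)\,\fm(u)\le\fq(\psi)\le\big(E_n(\fq)+5\eps^4\big)\|u\|^2\,.
\]
By \eqref{eq.minmax}, some $u\neq0$ in this subspace satisfies $\fm(u)\ge\nu\|u\|^2$. Hence
\begin{equation}\label{eq.lower}
E_n(\fq)\ge\nu-C\eps\nu-5\eps^4\,.
\end{equation}
Together, \eqref{eq.upper} and \eqref{eq.lower} yield
\[
\big|\lambda_n(h)-z_1h^{2/3}-\nu\big|\le C\eps\nu+10\eps^4\le\big(2C\sqrt k+10\big)\,n\,h^{4/3}\,,
\]
which proves Theorem~\ref{thm.main}.\qed

\end{document}
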